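\documentclass[reqno,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\roman*)}

\newtheorem{mainthm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[lem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\V}{\mathcal V}
\newcommand{\one}{\mathbf 1}
\newcommand{\dchi}{\,d\chi}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\CF}{CF}
\DeclareMathOperator{\WF}{WF}
\DeclareMathOperator{\Nor}{Nor}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}

\title[Operations on constructible functions via convex bodies]{Operations on constructible functions and generalized valuations via convex bodies}
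\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bernig and Lebovici proved that Alesker's pullback and pushforward of generalized valuations agree, under transversality assumptions, with the pullback and pushforward of constructible functions. Their argument relies on the functoriality of characteristic cycles. We give a short proof which avoids it. A generalized valuation is determined by its averages over translates of convex bodies, and for a constructible function these are averages of Euler integrals. Both theorems then reduce to Fubini's theorem for the Euler characteristic and to Thom's isotopy lemma.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Context}
The generalized valuations on a manifold $X$, introduced by Alesker~\cite{Ale07}, form the dual $\V^{-\infty}(X)$ of the space of compactly supported smooth valuations. This dual contains the smooth valuations, by means of the Alesker--Fu product~\cite{Ale06a,AF08}. If $X$ is real analytic, it also contains the group $\CF(X)$ of constructible functions: integration over the normal cycle of $\phi\in\CF(X)$ defines an element $[\phi]\in\V^{-\infty}(X)$.

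Constructible functions are pulled back by composition, and pushed forward by integration along the fibers against the Euler characteristic~\cite{Sch91,Vir88}. In~\cite{Ale10}, Alesker defined a pullback and a pushforward of generalized valuations and predicted that they extend these two operations. He confirmed this for the pullback of submanifolds with corners and for linear projections of smooth, positively curved convex bodies.

The subanalytic case was settled by Bernig and Lebovici~\cite{BL26}. They start from the direct and inverse image theorems for characteristic cycles~\cite[Sec.~9.4]{KS90}, in the form given by Schmid and Vilonen~\cite{SV96}. They transfer these identities from Borel--Moore homology to currents, and then match them with Alesker's formulas on oriented blowups. Two of the four cases go through a similar computation for the exterior product.

\subsection{Contributions}
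We give a new proof of the two comparison theorems of~\cite{BL26}. The operations involved are recalled in Sections~\ref{sec:pull} and~\ref{sec:push}.

\subsubsection*{Pullback}
The first statement is \cite[Thm.~1]{BL26}.

\begin{mainthm}\label{thm:pull}
Let $f:X\to Y$ be an analytic map of real analytic manifolds and let $\psi\in\CF(Y)$. Suppose that either
\begin{enumerate}
\item $f$ is a submersion, or
\item $f$ is an immersion, and $\psi$ is constant on the strata of a Whitney stratification to which $f$ is transverse.
\end{enumerate}
Then $f^*[\psi]$ is defined and equals $[f^*\psi]$.
\end{mainthm}

\subsubsection*{Pushforward}
Let $\PP_X$ be the cosphere bundle of $X$ and $N(\phi)$ the normal cycle of $\phi$. A submersion $X\to Y$ embeds $X\times_Y\PP_Y$ into $\PP_X$.

\begin{mainthm}\label{thm:push}
Let $\phi\in\CF(X)$ and let $f:X\to Y$ be an analytic map which is proper on $\supp\phi$. Suppose that either
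\begin{enumerate}
\item $f$ is an immersion, or
\item $f$ is a submersion and $\WF(N(\phi))\cap T^*_{X\times_Y\PP_Y}\PP_X=\emptyset$.
\end{enumerate}
Then $f_*[\phi]$ is defined and equals $[f_*\phi]$.
\end{mainthm}

This contains \cite[Thm.~3]{BL26}. In case~(i), properness is implicit there, being part of the definition of $f_*\phi$. In case~(ii), it is assumed there that $X\times_Y\PP_Y$ is transverse to an angular Whitney stratification of $N(\phi)$. Angular means that the conormal bundles of the strata cover $\WF(N(\phi))$, so that assumption implies ours.

The corollaries of~\cite{BL26} on product and convolution are obtained by combining these theorems with the formula for exterior products \cite[Claim~2.1.11]{Ale10}, \cite[Sec.~4]{BL26}. We neither use nor reprove that formula.

\subsubsection*{Method}
We never compute the normal cycle of $f^*\psi$ or $f_*\phi$. Instead, we approximate $[\phi]$ by smooth valuations $\nu_j$ such that, for every analytic submanifold with boundary $P$ transverse to $\phi$,
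\[
\nu_j(P)=\int_P\phi\dchi\qquad\text{for large }j.
\]
On smooth valuations, pullback by an embedding and pushforward by a submersion are simply $K\mapsto\nu_j(f(K))$ and $K\mapsto\nu_j(f^{-1}(K))$. We average over the translates $K$ of a convex body and let $j\to\infty$. The remaining two operations are the adjoints of these.

Sheaves, Borel--Moore homology, blowup computations and exterior products play no role. We use the normal cycle only through its Morse-theoretic construction, and orientations enter through the sign of one determinant.

Several ingredients have been used before. The valuations against which we test are those from which Alesker built the product~\cite{Ale06a}, and Lemma~\ref{lem:unique} is a dual version of their density. Smoothing by averaging comes from Alesker and Bernig~\cite{AB12} and, for families of diffeomorphisms, from Fu~\cite{Fu16}. The counterpart of Proposition~\ref{prop:key} for submanifolds with corners is found in \cite[Thm.~A.1]{BFS14} and~\cite{Fu16}. Lemma~\ref{lem:morse} adapts the classical proof of tube formulas with multiplicities; compare~\cite{BK00}. The idea of recognizing a normal cycle from Euler characteristics of intersections goes back to Fu's uniqueness theorem~\cite{Fu94}, which uses half-spaces.

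\subsection{Plan of the paper}
Section~\ref{sec:prelim} states the background we rely on. Section~\ref{sec:test} introduces test valuations, and Section~\ref{sec:reg} computes the values of the approximations $\nu_j$. Theorems~\ref{thm:pull} and~\ref{thm:push} are proved in Sections~\ref{sec:pull} and~\ref{sec:push}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations}
Manifolds and maps between them are real analytic, and stratifications are subanalytic. Charts are analytic and map onto $\R^n$. In suitable charts, a submersion is a coordinate projection and an immersion is a coordinate inclusion. We take manifolds to be oriented; otherwise, forms and currents are twisted by the orientation bundle. A \emph{submanifold with boundary} is analytic and closed as a subset, and its boundary may be empty. The subscript $c$ indicates compact support.

\subsection{Constructible functions}
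A function $\phi:X\to\Z$ is \emph{constructible} if it is constant on the strata of a Whitney stratification, which is then called \emph{adapted} to $\phi$. We take strata connected, so that $\supp\phi$ is a union of strata. The Euler integral is defined using the Euler characteristic with compact supports. If $f$ is proper on $\supp\phi$, one puts $f_*\phi(y)=\int_{f^{-1}(y)}\phi\dchi$. The basic facts are the following~\cite{Sch91}.
\begin{enumerate}[label=(E\arabic*)]
\item\label{E1} The function $f_*\phi$ is constructible. Hence the Euler integrals of a constructible family of functions, with support proper over the parameter space, are measurable and locally bounded in the parameter.
\item\label{E2} (Fubini) $\int_Kf_*\phi\dchi=\int_{f^{-1}(K)}\phi\dchi$ for compact subanalytic $K$.
\end{enumerate}
The bound in each use of dominated convergence below comes from~\ref{E1}.

A submanifold with boundary $P$ is \emph{transverse} to $\phi$ if some open neighborhood of $P\cap\supp\phi$ has an adapted stratification whose strata are transverse to $P\setminus\partial P$ and to $\partial P$.

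\begin{lem}\label{lem:thom}
Let $P$ be transverse to $\phi\in\CF_c(X)$. Let $(g_s)$ be an analytic family of open embeddings of a neighborhood of $\supp\phi$ into $X$, where $g_{s_0}$ is the inclusion. Then $\int_Pg_{s*}\phi\dchi$ is constant for $s$ near $s_0$.
\end{lem}

\begin{proof}
The set $M=\{(s,x):x\in\supp\phi,\ g_s(x)\in P\}$ is proper over the parameter space. By compactness and Whitney's condition~(a), transversality persists for $s$ near $s_0$. Over such $s$, the set $M$ is thus Whitney stratified, and the projection to $s$ is a submersion on each stratum. By Thom's first isotopy lemma \cite[Part~I, Sec.~1.5]{GM88}, nearby fibers are homeomorphic stratum by stratum. So $\phi$ has the same Euler integral on all of them.
\end{proof}

\subsection{Normal cycles}
We recall the construction by stratified Morse theory; see \cite{GM88}, \cite[Sec.~2]{SV96} and \cite[Ch.~5]{Schu03}. Let $n=\dim X$ and choose a stratification adapted to $\phi$. The union $\Lambda$ of the conormal bundles $T_S^*X$ of the strata is closed. Removing the frontiers of these bundles, which have dimension less than $n$, leaves a manifold $\Lambda^\circ$. We orient $T_S^*X$ as a tubular neighborhood of $S$.

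For $\xi\in\Lambda^\circ$, let $m(\xi)\in\Z$ be the normal Morse index of $\phi$ for a function with differential $-\xi$. It is locally constant in $\xi$. Integration over $\Lambda^\circ$ with multiplicity $m$ is a conic subanalytic cycle $\Nor(\phi)$, the image of the characteristic cycle under $\xi\mapsto-\xi$. It is the sum of the current $C_\phi:\gamma\mapsto\int_X\phi\,\gamma$ on the zero section and of the cone over an $(n-1)$-cycle $N(\phi)$ on $\PP_X$, the \emph{normal cycle}.

Let $u$ be analytic with $\{u\le0\}$ compact. Suppose that at each critical point $x\in\{u\le0\}$ of the restriction of $u$ to a stratum $S$, we have $u(x)<0$, $du_x\in\Lambda^\circ$ and $\det\Hess_x(u|_S)\neq0$. Then the Morse formula, with the sum taken over these points, reads
\begin{equation}\label{eq:morse}
\int_{\{u\le0\}}\phi\dchi=\sum_x m(-du_x)\,\sgn\det\Hess_x(u|_S).
\end{equation}

\subsection{Generalized valuations}
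A \emph{smooth valuation} $\mu\in\V^\infty(X)$ is a function on compact submanifolds with corners of the form
\[
\mu(P)=\int_P\gamma+\int_{N(P)}\omega,\qquad \gamma\in\Omega^n(X),\quad\omega\in\Omega^{n-1}(\PP_X).
\]
If $\mu$ has compact support, the forms can be chosen compactly supported over any given neighborhood of $\supp\mu$. Then $\mu(P)$ also makes sense for closed noncompact $P$, and depends only on $P$ near $\supp\mu$. The symmetric pairing $\langle\nu,\mu\rangle=\int_X\nu\cdot\mu$ embeds $\V^\infty(X)$ into $\V^{-\infty}(X)=\V_c^\infty(X)^*$. We use three standard facts, none of which involves subanalytic sets.

\begin{enumerate}[label=(V\arabic*)]
\item\label{V1} Through $\langle\zeta,\mu\rangle=C(\gamma)+T(\omega)$, generalized valuations $\zeta$ correspond to the pairs of currents $(C,T)$ that annihilate all compactly supported pairs $(\gamma,\omega)$ representing $0$. The valuation $\zeta$ is smooth if and only if $C$ and $T$ are smooth \cite[Sec.~8]{AB12}.
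\item\label{V2} A smooth valuation $\nu$ on $\R^n$ defines a Hausdorff continuous function on compact convex sets, and this function determines $\nu$. The supremum of $|\nu(K)|$ over the compact convex subsets $K$ of a ball is a continuous seminorm \cite{Ale06a,Ale06b}.
\item\label{V3} Let $A\subset\R^n$ be a convex body with smooth, positively curved boundary, and let $\rho\in C_c^\infty(\R^n)$. The formula
\[
\mu_{A,\rho}(K)=\int\chi\big(K\cap(y+A)\big)\rho(y)\,dy\qquad(K\text{ compact convex})
\]
defines an element of $\V_c^\infty(\R^n)$, and for all $\nu\in\V^\infty(\R^n)$,
\[
\langle\nu,\mu_{A,\rho}\rangle=\int\nu(y+A)\rho(y)\,dy .
\]
For $\nu=\mu_{B,\sigma}$ this is the definition of the product in~\cite{Ale06a}, and it extends to all $\nu$ by density and continuity. See also \cite[Thm.~A.1]{BFS14} and~\cite{Fu16}.
\end{enumerate}

For $\phi\in\CF(X)$, the generalized valuation $[\phi]$ is given by the pair $(C_\phi,N(\phi))$. It is additive in $\phi$, local, and natural under analytic diffeomorphisms. We write $\mu(\phi)=\langle[\phi],\mu\rangle$. For a submanifold with boundary $P$, we have $\mu(\one_P)=\mu(P)$.

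We say that $\zeta_j\to\zeta$ \emph{in H\"ormander's sense} if the currents of $\zeta_j$ converge to the currents $C,T$ of $\zeta$ in the spaces $\mathcal D'_{\WF(C)}$ and $\mathcal D'_{\WF(T)}$ of \cite[Sec.~8.2]{Hor03}.

\subsection{Regularization}\label{sec:smoothing}
Let $\zeta\in\V_c^{-\infty}(X)$ and let $U$ be a relatively compact open neighborhood of its support. Embed $X$ analytically in some $\R^N$~\cite{Gra58}, and let $\pi$ be the nearest point retraction of a tubular neighborhood onto $X$. For $s$ in a small open neighborhood $G$ of the identity $e$ in the affine group of $\R^N$, the map
\[
g_s=\pi\circ s|_U:U\to X
\]
is an open embedding. We also write $g_s$ for its lift $\PP_U\to\PP_X$.

The tangential parts of affine vector fields realize every $1$-jet of a vector field on $X$. So, after shrinking $G$, the map $s\mapsto g_s(p)$ is a submersion for every $p$ in $U$ or in $\PP_U$. Put
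\[
\zeta_\theta=\int_Gg_{s*}\zeta\;\theta(s)\,ds,\qquad\theta\in C_c^\infty(G).
\]
Fix functions $\theta_j\geq0$ in $C_c^\infty(G)$ of integral $1$ whose supports shrink to $e$. For large $j$, the currents of $\zeta_{\theta_j}$ are supported in any given neighborhoods of the supports of the currents of $\zeta$. For group actions, the following lemma is in \cite[Secs.~2.4 and~8]{AB12}.

\begin{lem}\label{lem:smooth}
Each $\zeta_\theta$ is smooth, and $\zeta_{\theta_j}\to\zeta$ in H\"ormander's sense.
\end{lem}

\begin{proof}
Let $R$ be one of the two currents of $\zeta$. Its average is the pushforward of $\theta\,ds\boxtimes R$ by $(s,p)\mapsto g_s(p)$. Covectors in $\WF(\theta\,ds\boxtimes R)$ have no $s$-component, while the map is a submersion in $s$ alone. So the average is smooth, and \ref{V1} applies.

Exterior product and proper pushforward of currents are sequentially continuous on H\"ormander's spaces; see~\cite{BDH16}. Since $\theta_j\,ds\to\delta_e$, the averages converge to $R$ in $\mathcal D'_\Gamma$, where $\Gamma=\bigcup_{s\in G'}g_{s*}\WF(R)$ and $G'$ is any compact neighborhood of $e$. Each defining seminorm of $\mathcal D'_{\WF(R)}$ is one of $\mathcal D'_\Gamma$ if $G'$ is small enough.
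\end{proof}

If $X=\R^n$, we may take $g_s=s$. Smoothness and weak convergence then hold with no assumption on the support of $\zeta$.

\section{Test valuations}\label{sec:test}
In this section, we single out enough smooth valuations to separate generalized valuations, and we evaluate them on constructible functions.

\begin{defi}
A \emph{test body} is a set $A=\{u\le0\}\subset\R^n$, where $u$ is analytic on $\R^n$, $\min u<0$, and $\Hess u\geq c\,\mathrm{Id}$ for some $c>0$. A \emph{test valuation} is a valuation $\mu_{A,\rho}$ where $A$ is a test body.
\end{defi}

Both classes are invariant under the affine group. Test bodies are dense among compact convex sets. Indeed, a polytope $\bigcap_i\{\ell_i\le0\}$ with nonempty interior is approximated by taking $u=\sum_ie^{\lambda\ell_i}+|x|^2/\lambda-1$ with $\lambda\to\infty$.

\begin{lem}\label{lem:unique}
If $\zeta\in\V^{-\infty}(\R^n)$ vanishes on all test valuations, then $\zeta=0$.
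\end{lem}

\begin{proof}
By affine invariance, the smooth valuations $\zeta_{\theta_j}$ also vanish on test valuations. By~\ref{V3} they vanish on test bodies, so they are zero by~\ref{V2}. Now let $j\to\infty$.
\end{proof}

\begin{lem}\label{lem:morse}
For every test valuation $\mu_{A,\rho}$ and every $\phi\in\CF(\R^n)$,
\begin{equation}\label{eq:crofton}
\mu_{A,\rho}(\phi)=\int\Big(\int_{y+A}\phi\dchi\Big)\rho(y)\,dy.
\end{equation}
\end{lem}

\begin{proof}
Write $A=\{u\le0\}$ and $u_y=u(\cdot-y)$. The gradient of $u$ is a diffeomorphism of $\R^n$. Identify $T^*\R^n$ with $\R^n\times\R^n$ and put
\[
w(\xi)=(\nabla u)^{-1}(-\xi),\qquad H(x,\xi)=x-w(\xi),\qquad W=w^{-1}(A).
\]
Then $H(x,\xi)=y$ means that $\xi=-\nabla u_y(x)$. Thus, for a stratum $S$, the preimages of $y$ in $T_S^*\R^n\cap(\R^n\times W)$ correspond to the critical points of $u_y|_S$ in $y+A$.

Fix such a preimage $(x,\xi)$. Let $Q=\Hess_xu_y$, and let $\mathrm{II}_\xi$ be the shape operator of $S$ in the direction $\xi$. The tangent vectors to $T_S^*\R^n$ are $(v,\eta-\mathrm{II}_\xi v)$ with $v\in T_xS$ and $\eta\perp T_xS$, and the orientation is that of $v+\eta\in\R^n$. The map $Q\circ dH$ sends this vector to $Qv-\mathrm{II}_\xi v+\eta$. It is block triangular, with diagonal blocks $\Hess_x(u_y|_S)$ and the identity. Since $\det Q>0$, the Jacobian of $H$ on $T_S^*\R^n$ has the sign of $\det\Hess_x(u_y|_S)$.

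By Sard's theorem, almost every $y$ is a regular value of $H|_{\Lambda^\circ}$, lies outside $H(\Lambda\setminus\Lambda^\circ)$, and makes $y+\partial A$ transverse to the strata. For such $y$, formula~\eqref{eq:morse} says that $\int_{y+A}\phi\dchi$ is the number of preimages, counted with sign and multiplicity. By the area formula, the right-hand side of~\eqref{eq:crofton} therefore equals
\begin{equation}\label{eq:nor}
\int_{\Nor(\phi)\cap(\R^n\times W)}H^*(\rho\,dy).
\end{equation}

The function $u\circ w$ is negative at $0$, and its radial derivative at $\xi\ne0$ is $\langle\xi,(\Hess_{w(\xi)}u)^{-1}\xi\rangle>0$. So the compact set $W$ is star-shaped with a smooth radial function. Restrict $H^*(\rho\,dy)$ to the zero section to get a form $\gamma$, and integrate it along the radial segments of $W$ to get a form $\omega$ on $\PP_{\R^n}$. These forms are smooth, compactly supported and independent of $\phi$. Hence \eqref{eq:nor} equals $\mu(\phi)$, where $\mu$ is the valuation they represent. Taking for $\phi$ the indicator functions of test bodies gives $\mu=\mu_{A,\rho}$, by~\ref{V2}.
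\end{proof}

\section{Regularized constructible functions}\label{sec:reg}
In this section, we fix $\phi\in\CF_c(X)$ and regularize $[\phi]$ as in Section~\ref{sec:smoothing}.

\begin{prop}\label{prop:key}
For every submanifold with boundary $P\subset X$ and every $\theta\in C_c^\infty(G)$,
\[
[\phi]_\theta(P)=\int_G\Big(\int_Pg_{s*}\phi\dchi\Big)\theta(s)\,ds.
\]
\end{prop}

\begin{proof}
Denote the two sides by $\nu(P)$ and $I(P)$. Both are additive in $\phi$ and in $\theta$. Cutting $\phi$ and $\theta$ into finitely many pieces with small supports, we may assume that all $g_{s*}\phi$ with $s\in\supp\theta$ are supported in the interior of the closed unit ball $B$ of one chart. We may also assume that in this chart either $P$ is empty, in which case both sides vanish, or
\[
P=\{x=(x',x''):\ell(x')\le0,\ x''=0\}
\]
for a linear form $\ell$, possibly zero.

We first prove that $\nu(A)=I(A)$ for every test body $A$ in the chart. By~\ref{V3} and Lemma~\ref{lem:morse},
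\[
\int\nu(y+A)\rho(y)\,dy=\int_G\mu_{A,\rho}(g_{s*}\phi)\,\theta(s)\,ds=\int I(y+A)\rho(y)\,dy
\]
for all $\rho$. It thus suffices to show that $y\mapsto I(y+A)$ is continuous. Fix $y_0$. As the maps $s\mapsto g_s(x)$ are submersions, Sard's theorem shows that $y_0+A$ is transverse to $g_{s*}\phi$ for almost every $s$. For these $s$, the integral $\int_{y+A}g_{s*}\phi\dchi$ is constant near $y_0$, by Lemma~\ref{lem:thom} applied to translations. Dominated convergence gives the continuity.

Now consider the test bodies
\[
A_r=\{x:\ell(x')+|x''|^2/r+r(|x|^2-1)\le0\},\qquad0<r\le1.
\]
As $r\downarrow0$, the convex sets $A_r\cap B$ decrease to $P\cap B$. Hence $\nu(A_r)\to\nu(P)$ by~\ref{V2}. To obtain $I(A_r)\to I(P)$, we use dominated convergence, noting that the family $(A_r)$ is semialgebraic. It remains to check that for constructible $\psi$ supported in $B$, the integral $\int_{A_r\setminus P}\psi\dchi$ vanishes for small $r$.

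By~\ref{E1}, this integral has a constant value $a$ on some interval $(0,\varepsilon]$. Integrate $\psi(x)$ over $\{(x,r):0<r\le\varepsilon,\ x\in A_r\setminus P\}$ in two ways, using~\ref{E2}. Projecting to $r$ gives $a\,\chi((0,\varepsilon])=0$. Projecting to $x$ gives $a$, because the fiber over each point of $(A_\varepsilon\setminus P)\cap B$ is a compact interval. So $a=0$.
\end{proof}

\begin{cor}\label{cor:limit}
Let $\nu_j=[\phi]_{\theta_j}$, and let $(P_y)_{y\in\R^k}$ be the fibers of a subanalytic subset of $\R^k\times X$. Suppose that almost every $P_y$ is a submanifold with boundary transverse to $\phi$. Then, for all $\rho\in C_c^\infty(\R^k)$,
\[
\lim_{j\to\infty}\int\nu_j(P_y)\rho(y)\,dy=\int\Big(\int_{P_y}\phi\dchi\Big)\rho(y)\,dy.
\]
\end{cor}

\begin{proof}
For almost every $y$, Proposition~\ref{prop:key} expresses $\nu_j(P_y)$ as the $\theta_j$-average of $\int_{P_y}g_{s*}\phi\dchi$. This integral is locally bounded in $(s,y)$ by~\ref{E1}, and constant for $s$ near $e$ by Lemma~\ref{lem:thom}. Apply dominated convergence.
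\end{proof}

\section{Pullback}\label{sec:pull}

\subsection{Definition}
The pullback is a local operation \cite[Secs.~3.3 and~3.5]{Ale10}, so we describe it in charts.

\subsubsection*{Submersions}
Here $f^*$ is the adjoint of the map $f_*:\V_c^\infty(X)\to\V_c^\infty(Y)$ given by $f_*\mu(K)=\mu(f^{-1}(K))$. It is always defined.

\subsubsection*{Immersions}
Let $X=\R^n$, $Y=\R^n\times\R^k$, $f_t(x)=(x,t)$ and $f=f_0$. Let $R$ be a current on an open subset of $Y$ or of $\PP_Y$. Its \emph{slices}, when they exist, are the weakly continuous family of currents $R_t$ on the level sets of $t$ such that
\begin{equation}\label{eq:slice}
\int R_t(\eta)\,\sigma(t)\,dt=\pm R\big(\sigma(t)\,dt\wedge\eta\big)
\end{equation}
for all test forms $\eta$ and test functions $\sigma$. The sign depends only on the dimensions, and is such that slicing a smooth form means restricting it. By continuity, the slices are unique.

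The slices exist if $\WF(R)$ contains no covector conormal to the levels, and they are then H\"ormander's restrictions. By Hardt's slicing theorem \cite[Sec.~4]{Har75}, they also exist if $R$ is a subanalytic $d$-current such that each level meets $\supp R$ in dimension at most $d-k$ and $\supp\partial R$ in dimension at most $d-k-1$. This is the sense in which subanalytic currents are pulled back in \cite[Sec.~5.2]{BL26}; no wave front condition is imposed.

Let $E\subset\PP_Y$ be the set of points $(x,t,[0:\tau])$, and define $b:\PP_Y\setminus E\to\PP_X$ by $b(x,t,[\xi:\tau])=(x,[\xi])$. To pull back $\zeta=(C,T)$ by $f_t$, Alesker restricts both currents to the level $t$, lifts $T_t$ to the oriented blowup along $E$, and pushes it forward by $b$. If $T$ vanishes near $E$, the blowup has no effect, and for $\mu$ represented by $(\gamma,\omega)$ the definition reads
\begin{equation}\label{eq:pull}
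\langle f_t^*\zeta,\mu\rangle=C_t(\gamma)+T_t(b^*\omega).
\end{equation}
For smooth $\zeta$, the pullback is the restriction $K\mapsto\zeta(f_t(K))$ \cite[Sec.~3.5]{Ale10}.

\subsection{Restriction to constructible functions}

\begin{proof}[Proof of Theorem~\ref{thm:pull}]
We work in charts. By Lemma~\ref{lem:unique}, equality can be checked on test valuations.

(i) Let $f(y,z)=y$ be a coordinate projection and $A=\{u\le0\}$ a test body. The function $y\mapsto\min_zu(y,z)$ is strongly convex, and it is analytic by the implicit function theorem. So $f(A)$ is a test body. A convex body $K$ meets $f(x+A)$ exactly when $f^{-1}(K)$ meets $x+A$. Hence $f_*\mu_{A,\rho}=\mu_{f(A),\bar\rho}$, where $\bar\rho(y)=\int\rho(y,z)\,dz$. The fibers of $x+A\to f(x+A)$ are compact and convex, so Lemma~\ref{lem:morse} and~\ref{E2} give
\begin{align*}
\langle f^*[\psi],\mu_{A,\rho}\rangle&=\int\Big(\int_{f(x+A)}\psi\dchi\Big)\rho(x)\,dx\\
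&=\int\Big(\int_{x+A}f^*\psi\dchi\Big)\rho(x)\,dx=\mu_{A,\rho}(f^*\psi).
\end{align*}

(ii) Let $\mu\in\V_c^\infty(X)$ be represented by forms $(\gamma,\omega)$ compactly supported over an open ball $L\subset X$. If $\mu=\mu_{A,\rho}$, choose $L$ to contain $\supp\rho+A$ as well. Only the values of $\psi$ near $\overline L\times\{0\}$ matter. We may therefore assume that $\psi$ has compact support and that the hypothesis holds near this set. Let $(C,T)=(C_\psi,N(\psi))$ and $\nu_j=[\psi]_{\theta_j}$.

The hypothesis says that the union $\Lambda$ of the conormal bundles of the strata contains no nonzero covector $(0,\tau)$ over $\overline L\times\{0\}$. As $\Lambda$ is closed and conic, the same is true over $\overline L\times\overline D$ for a small open ball $D\subset\R^k$ around $0$. This has two consequences.

First, over $L\times D$, the levels of $t$ cut each stratum and its conormal bundle in codimension $k$. Since $\partial T=0$ and $\partial C$ is supported on strata of positive codimension, the slices of $C$ and $T$ exist there. Second, $T$ and the corresponding currents of $\nu_j$, for large $j$, vanish on a fixed neighborhood of the part of $E$ over $\overline L\times\overline D$. We may thus cut off $b^*\omega$ near $E$.

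It follows that $h(t)=C_t(\gamma)+T_t(b^*\omega)$ is defined and continuous on $D$. By \eqref{eq:slice}, \eqref{eq:pull} and the weak convergence $\nu_j\to[\psi]$,
\begin{equation}\label{eq:h}
\int h(t)\sigma(t)\,dt=\lim_{j\to\infty}\int\langle f_t^*\nu_j,\mu\rangle\,\sigma(t)\,dt,\qquad\sigma\in C_c^\infty(D).
\end{equation}
In particular, $h=0$ if $\mu=0$. By~\ref{V1}, formula~\eqref{eq:pull} therefore defines a generalized valuation $f^*[\psi]$, and $\langle f^*[\psi],\mu\rangle=h(0)$.

Now let $\mu=\mu_{A,\rho}$ be a test valuation. By~\ref{V3},
\[
\langle f_t^*\nu_j,\mu\rangle=\int\nu_j\big(f_t(x+A)\big)\rho(x)\,dx.
\]
The sets $f_t(x+A)$ are the translates of $f(A)$ in $Y$, so almost all of them are transverse to $\psi$. By Corollary~\ref{cor:limit} and Lemma~\ref{lem:morse}, equation~\eqref{eq:h} yields
\[
h(t)=\int\Big(\int_{f_t(x+A)}\psi\dchi\Big)\rho(x)\,dx=\mu(f_t^*\psi)\qquad\text{for almost every }t\in D.
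\]

It remains to see that $\mu(f_t^*\psi)$ is continuous at $t=0$. For almost every $x\in\supp\rho$, the hypersurface $x+\partial A$ is transverse in $X$ to the preimages of the strata. Since $f$ is transverse to the strata, $f(x+A)$ is then transverse to $\psi$. By Lemma~\ref{lem:thom}, the inner integral is constant for $t$ near $0$, and dominated convergence gives the continuity. Hence $h(0)=\mu(f^*\psi)$.
\end{proof}

\section{Pushforward}\label{sec:push}

\subsection{Definition}
Let $f:X\to Y$ be proper on the support of a generalized valuation $\zeta$ with currents $(C,T)$.

\subsubsection*{Immersions}
Here $\langle f_*\zeta,\mu\rangle=\langle\zeta,f^*\mu\rangle$, where $f^*\mu$ is the restriction of $\mu\in\V_c^\infty(Y)$, which is smooth \cite[Secs.~3.1 and~3.4]{Ale10}. No further condition is needed.

\subsubsection*{Submersions}
If $\WF(T)\cap T^*_{X\times_Y\PP_Y}\PP_X=\emptyset$, then $f_*\zeta$ is defined by $\langle f_*\zeta,\mu\rangle=\int_X\zeta\cdot f^*\mu$. We need only the following properties; see \cite[Sec.~3.6]{Ale10} and \cite[Prop.~4.5]{AB17}. The operation is local on $Y$. For smooth $\zeta$, it gives the smooth valuation $K\mapsto\zeta(f^{-1}(K))$. Finally, if $\zeta_j\to\zeta$ in H\"ormander's sense, with supports in a fixed closed set on which $f$ is proper, then $f_*\zeta_j\to f_*\zeta$ weakly.

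\subsection{Restriction to constructible functions}

\begin{proof}[Proof of Theorem~\ref{thm:push}]
In both cases $f_*[\phi]$ is defined, by the above. We first reduce to a compactly supported $\phi$ and a chart $\R^m$ of $Y$, and show that with $\nu_j=[\phi]_{\theta_j}$,
\begin{equation}\label{eq:push}
\langle f_*[\phi],\mu_{A,\rho}\rangle=\lim_{j\to\infty}\int\nu_j\big(f^{-1}(y+A)\big)\rho(y)\,dy
\end{equation}
for every test valuation in this chart.

(i) By additivity and properness, we may assume that $\phi$ has compact support and that $f:\R^n\to\R^m$ is a coordinate inclusion. As $\nu_j\to[\phi]$ weakly, \eqref{eq:push} follows from the identity
\[
\langle\nu,f^*\mu_{A,\rho}\rangle=\int\nu\big(f^{-1}(y+A)\big)\rho(y)\,dy,\qquad\nu\in\V_c^\infty(\R^n).
\]
Both sides of this identity are continuous in $\nu$, the right-hand one by~\ref{V2}. By Lemma~\ref{lem:unique}, it suffices to check it for a test valuation $\nu=\mu_{B,\sigma}$. By~\ref{V3}, both sides then equal
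\[
\iint\chi\big(f(x+B)\cap(y+A)\big)\,\sigma(x)\rho(y)\,dx\,dy.
\]

(ii) Fix a relatively compact chart $V\cong\R^m$ of $Y$ and a compact subanalytic set $Z\supset V$. Replace $\phi$ by $\phi\one_{f^{-1}(Z)}$, which has compact support and is unchanged over $V$. We regularize it as a whole, since cutting it further could destroy the wave front condition over $V$. By Lemma~\ref{lem:smooth}, $\nu_j\to[\phi]$ in H\"ormander's sense, with supports in a fixed compact subset of $X$. Hence $f_*\nu_j\to f_*[\phi]$ on $V$. Applying~\ref{V3} to the smooth valuation $f_*\nu_j$ gives~\eqref{eq:push}.

We now conclude in both cases. Choose a stratification adapted to $\phi$. By Sard's theorem, for almost every $y$, the restriction of $f$ to each stratum is transverse to $y+\partial A$. Then $f^{-1}(y+A)$ is a submanifold with boundary transverse to $\phi$. Applying Corollary~\ref{cor:limit} to~\eqref{eq:push}, and then \ref{E2} and Lemma~\ref{lem:morse}, we obtain
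\begin{align*}
\langle f_*[\phi],\mu_{A,\rho}\rangle&=\int\Big(\int_{f^{-1}(y+A)}\phi\dchi\Big)\rho(y)\,dy\\
&=\int\Big(\int_{y+A}f_*\phi\dchi\Big)\rho(y)\,dy=\mu_{A,\rho}(f_*\phi).
\end{align*}
By Lemma~\ref{lem:unique}, $f_*[\phi]=[f_*\phi]$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ale06a} S.~Alesker, \emph{Theory of valuations on manifolds. I. Linear spaces}, Israel J. Math. 156 (2006), 311--339.

\bibitem{Ale06b} S.~Alesker, \emph{Theory of valuations on manifolds. II}, Adv. Math. 207 (2006), 420--454.

\bibitem{Ale07} S.~Alesker, \emph{Theory of valuations on manifolds. IV. New properties of the multiplicative structure}, in: Geometric Aspects of Functional Analysis, Lecture Notes in Math. 1910, Springer, 2007, 1--44.

\bibitem{Ale10} S.~Alesker, \emph{Valuations on manifolds and integral geometry}, Geom. Funct. Anal. 20 (2010), 1073--1143; revised version, arXiv:0905.4046.

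\bibitem{AB12} S.~Alesker and A.~Bernig, \emph{The product on smooth and generalized valuations}, Amer. J. Math. 134 (2012), 507--560.

\bibitem{AB17} S.~Alesker and A.~Bernig, \emph{Convolution of valuations on manifolds}, J. Differential Geom. 107 (2017), 203--240.

\bibitem{AF08} S.~Alesker and J.~H.~G. Fu, \emph{Theory of valuations on manifolds. III. Multiplicative structure in the general case}, Trans. Amer. Math. Soc. 360 (2008), 1951--1981.

\bibitem{BFS14} A.~Bernig, J.~H.~G. Fu and G.~Solanes, \emph{Integral geometry of complex space forms}, Geom. Funct. Anal. 24 (2014), 403--492.

\bibitem{BL26} A.~Bernig and V.~Lebovici, \emph{Operations on constructible functions and generalized valuations}, arXiv:2603.15303, 2026.

\bibitem{BK00} L.~Br\"ocker and M.~Kuppe, \emph{Integral geometry of tame sets}, Geom. Dedicata 82 (2000), 285--323.

\bibitem{BDH16} C.~Brouder, N.~V. Dang and F.~H\'elein, \emph{Continuity of the fundamental operations on distributions having a specified wave front set (with a counterexample by Semyon Alesker)}, Studia Math. 232 (2016), 201--226.

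\bibitem{Fu94} J.~H.~G. Fu, \emph{Curvature measures of subanalytic sets}, Amer. J. Math. 116 (1994), 819--880.

\bibitem{Fu16} J.~H.~G. Fu, \emph{Intersection theory and the Alesker product}, Indiana Univ. Math. J. 65 (2016), 1347--1371.

\bibitem{GM88} M.~Goresky and R.~MacPherson, \emph{Stratified Morse Theory}, Springer, 1988.

\bibitem{Gra58} H.~Grauert, \emph{On Levi's problem and the imbedding of real-analytic manifolds}, Ann. of Math. 68 (1958), 460--472.

\bibitem{Har75} R.~M. Hardt, \emph{Topological properties of subanalytic sets}, Trans. Amer. Math. Soc. 211 (1975), 57--70.

\bibitem{Hor03} L.~H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, Springer, 2003.

\bibitem{KS90} M.~Kashiwara and P.~Schapira, \emph{Sheaves on Manifolds}, Springer, 1990.

\bibitem{Sch91} P.~Schapira, \emph{Operations on constructible functions}, J. Pure Appl. Algebra 72 (1991), 83--93.

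\bibitem{SV96} W.~Schmid and K.~Vilonen, \emph{Characteristic cycles of constructible sheaves}, Invent. Math. 124 (1996), 451--502.

\bibitem{Schu03} J.~Sch\"urmann, \emph{Topology of Singular Spaces and Constructible Sheaves}, Birkh\"auser, 2003.

\bibitem{Vir88} O.~Ya. Viro, \emph{Some integral calculus based on Euler characteristic}, in: Topology and Geometry -- Rohlin Seminar, Lecture Notes in Math. 1346, Springer, 1988, 127--138.

\end{thebibliography}

\end{document}
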